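\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Uq}{\mathcal{U}_q(\mathfrak{g})}
\newcommand{\Dhat}{\hat\Delta}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\pairing}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Rep}{Rep}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\begin{document}

\title[Twisted $q$-deformations]{Twisted $q$-deformations of compact semisimple Lie groups: a short proof}
\author{Claude}
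\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a simply connected semisimple compact Lie group and $q>0$. Neshveyev and Yamashita showed that if a $3$-cocycle $\Phi$ on the dual of the center of $G$ becomes a coboundary on the weight lattice, then $\Rep(G_q)^\Phi$ is the representation category of a compact quantum group $G_q^\tau$, whose C$^*$-algebra is a fixed point subalgebra of a finite crossed product of $C(G_q)$, is of type~I, and is $\KK$-equivalent to $C(G)$. We give a short proof of these results. The parameter $\tau$ is read off from a normalized cochain, with no computation of cohomology groups, and the C$^*$-algebraic statements all come from one explicit isomorphism of crossed products.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simply connected semisimple compact Lie group of rank $r$, with weight lattice $P$ and root lattice $Q$, and let $q>0$. The representation category of the $q$-deformation $G_q$ is graded by $P/Q$, so its associativity morphisms can be rescaled by any $\T$-valued $3$-cocycle $\Phi$ on this group. Categories of this form, denoted by $\Rep(G_q)^\Phi$, arise in the Kazhdan--Wenzl classification of categories with the fusion rules of $\mathrm{SL}(n)$~\cite{KW}, and one would like to know when they come from quantum groups.

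Neshveyev and Yamashita~\cite{NY} attached to every $\tau\in Z(G)^r$ a compact quantum group $G_q^\tau$ and a cocycle $\Phi^\tau$, and proved the following. The category $\Rep(G_q^\tau)$ is unitarily monoidally equivalent to $\Rep(G_q)^{\Phi^\tau}$. Up to cohomology, the $\Phi^\tau$ are exactly the cocycles that lift to coboundaries on $P$, and for simple $G$ there are no others. Finally, $C(G_q^\tau)$ is the fixed point algebra of a finite group acting on a finite crossed product of $C(G_q)$, it is of type~I, and it is $\KK$-equivalent to $C(G_q)$ and $C(G)$. We reprove all of this, for every $G$, $q$ and $\tau$, in Theorems~\ref{thm:category}, \ref{thm:range}, \ref{thm:fixed} and~\ref{thm:KK} and Corollary~\ref{cor:typeI}. The further computations in~\cite{NY}, such as those of the primitive spectrum and of the relations for $\mathrm{SU}^\tau_q(n)$, are not revisited.

The construction of $G_q^\tau$ has already been streamlined by Bichon, Neshveyev and Yamashita~\cite{BNY}, who recast it as a graded twisting. We adopt their point of view, and claim no novelty for the material preceding Theorem~\ref{thm:range}. What we simplify are the two longer arguments of~\cite{NY}.

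The first one determines which classes are of the form $[\Phi^\tau]$. In~\cite{NY} this is done by computing the third homology of an arbitrary finite abelian group with the K\"unneth formula, constructing three families of cocycles and three families of cycles, and showing that they are dual bases. We start instead from any cochain $F$ on $P$ that trivializes $\Phi$, and adjust it so that $F=1$ on $P\times Q$. The cocycle identity then forces $F$ to have the required form, and $\tau_i$ is just the character $F(\alpha_i,\cdot)$. Such normalizations go back to Hochschild and Serre~\cite{HS}, whose spectral sequence describes the kernel of inflation in general; see \cite[Lemma~5.3]{Deng} for a recent cochain-level account, and~\cite{AG} for more on cocycles that are trivialized by abelian extensions. None of this theory is needed for lattices.

The second argument concerns $\KK$-theory. In~\cite{NY} it runs through a chain of equivariant Morita equivalences, a homotopy of actions, Takesaki--Takai duality and the strong Baum--Connes conjecture for $\Z^r$. We observe that the twisting can be undone in any crossed product in which it is implemented by the canonical unitaries, so that
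$$
C(G_q^\tau)\rtimes H\cong C(G_q)\rtimes H
$$
for suitable abelian groups $H$ acting by conjugation. A finite $H$ gives the fixed point description and the type~I property. The choice $H=\R^r$ gives the $\KK$-equivalence, by the Connes--Thom isomorphism. The idea of comparing an algebra with its deformation through a common crossed product is taken from the work of Rieffel~\cite{Rie} and Kasprzak~\cite{Kas} on deformations by actions of $\R^n$. In our situation the isomorphism follows from universal properties alone, so we use neither oscillatory integrals nor Landstad duality.

No result of \cite{NY} or~\cite{BNY} is used in the proofs.

\bigskip

\section{Preliminaries}

\subsection{Compact quantum groups}

Our conventions are those of~\cite{NTbook}. A Hopf $*$-algebra spanned by matrix coefficients of finite dimensional unitary corepresentations is the algebra $\C[\G]$ of regular functions on a compact quantum group $\G$ \cite[Section~1.6]{NTbook}. We write $C(\G)$ for its enveloping C$^*$-algebra. The Haar state $h$ annihilates the coefficients of all nontrivial irreducible representations. The quantum group is \emph{coamenable} if $h$ is faithful on $C(\G)$, in which case $C(\G)$ is also the reduced function algebra. The finite dimensional unitary representations $U\in B(H_U)\otimes\C[\G]$ form a C$^*$-tensor category $\Rep(\G)$, with tensor product $U\odot V=U_{13}V_{23}$.

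\subsection{The \texorpdfstring{$q$}{q}-deformations}\label{sec:Gq}

Fix a maximal torus $T\subset G$ and simple roots $\alpha_1,\dots,\alpha_r$, and put $\Gamma=P/Q$. The groups $P$, $Q$ and $\Gamma$ are dual to $T$, $T/Z(G)$ and $Z(G)$, respectively. The representations of $G_q$ are the finite dimensional admissible $*$-representations of $\Uq$, that is, those that are sums of weight spaces with weights in $P$. We use the coproduct
$$
\Dhat_q(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad\Dhat_q(K_i)=K_i\otimes K_i,
$$
and the involution $E_i^*=F_iK_i$, $K_i^*=K_i$. For $q=1$ we have $K_i=1$, and the Cartan part is generated by primitive elements.

For $t\in T$, let $U(t)$ be the unitary that multiplies the vectors of weight $\lambda$ in $H_U$ by $\pairing{t}{\lambda}$. These operators commute with intertwiners, and $(U\odot V)(t)=U(t)\otimes V(t)$. They define two commuting actions of $T$ on the $*$-algebra $\C[G_q]$:
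$$
(\iota\otimes\rho_t)(U)=U\,(U(t)\otimes1),\qquad
(\iota\otimes\Ad t)(U)=(U(t)^*\otimes1)\,U\,(U(t)\otimes1).
$$
The action $\Ad$ is by Hopf $*$-algebra automorphisms and factors through $T/Z(G)$. It preserves the grading of $\C[G_q]$ by the subspaces
$$
\C[G_q]_\lambda=\{x\mid\rho_t(x)=\pairing{t}{\lambda}x\text{ for all }t\in T\},\qquad\lambda\in P.
$$

We say that $U$ has \emph{degree} $a\in\Gamma$ if all its weights lie in the coset $a$. Its coefficients then belong to $\bigoplus_{\lambda\in a}\C[G_q]_\lambda$. Every irreducible representation has a degree, and degrees add under tensor products.

A $\T$-valued $3$-cocycle $\Phi$ on $\Gamma$ is always assumed to be normalized, that is, equal to $1$ if one of its arguments is $0$; every cohomology class has such a representative. The category $\Rep(G_q)^\Phi$ is $\Rep(G_q)$ with the associativity morphism $(U\odot V)\odot W\to U\odot(V\odot W)$ given by the scalar $\Phi(a,b,c)$ when $U,V,W$ have degrees $a,b,c$. Up to unitary monoidal equivalence it depends only on the class of $\Phi$. The coboundary of a $2$-cochain is
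$$
(\partial F)(\lambda,\mu,\nu)=F(\mu,\nu)F(\lambda+\mu,\nu)^{-1}F(\lambda,\mu+\nu)F(\lambda,\mu)^{-1}.
$$

As in~\cite{NY}, we take three facts about the untwisted algebra as known: $G_q$ is coamenable \cite{Ban}, \cite[Theorem~2.7.14]{NTbook}; $C(G_q)$ is of type~I \cite{Soi}; and $C(G_q)$ is $\KK$-equivalent to $C(G)$ \cite{NT}.

\subsection{Twisting of graded algebras}\label{sec:graded}

The following construction is a form of the Zhang twist~\cite{Zh}. Let $\A=\bigoplus_{\lambda\in P}\A_\lambda$ be a unital graded $*$-algebra, $\sigma$ an action of an abelian group $H$ on $\A$ that preserves the grading, and $\theta\colon P\to H$ a homomorphism. Denote by $u_s$ the canonical unitaries in the algebraic crossed product, so that $u_sxu_s^*=\sigma_s(x)$. The linear map
$$
j\colon\A\to\A\rtimes H,\qquad j(x)=u_{\theta(\lambda)}x\quad(x\in\A_\lambda),
$$
is injective, and it satisfies $j(x)j(y)=j(x\cdot_\theta y)$ and $j(x)^*=j(x^{*_\theta})$, where
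\begin{equation}\label{eq:twist}
x\cdot_\theta y=\sigma_{\theta(\mu)}^{-1}(x)\,y,\qquad x^{*_\theta}=\sigma_{\theta(\lambda)}(x^*)\qquad(x\in\A_\lambda,\ y\in\A_\mu).
\end{equation}
Thus \eqref{eq:twist} makes the space $\A$ into a new graded $*$-algebra $\A^\theta$, on which $H$ still acts by $\sigma$. Two things are clear from these formulas. The algebra $\A^\theta$ depends only on the automorphisms $\sigma_{\theta(\lambda)}$, and twisting $\A^\theta$ by $\lambda\mapsto\theta(\lambda)^{-1}$ gives back $\A$.

\bigskip

\section{Twisted \texorpdfstring{$q$}{q}-deformations}

\subsection{Construction}\label{sec:construction}

Fix $\tau=(\tau_1,\dots,\tau_r)\in Z(G)^r$, and let $T_\tau\subset Z(G)$ be the subgroup generated by the $\tau_i$. Since the simple roots form a basis of $Q$, there is a unique homomorphism
$$
\psi\colon\hat T_\tau\to T/Z(G)\quad\text{such that}\quad\pairing{\psi(\chi)}{\alpha_i}=\chi(\tau_i).
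$$
For $a\in\Gamma$, choose a lift $t_a\in T$ of $\psi(a|_{T_\tau})$, with $t_0=1$. Then
\begin{equation}\label{eq:t}
\pairing{t_a}{\alpha_i}=\pairing{\tau_i}{a},\qquad t_at_bt_{a+b}^{-1}\in Z(G).
\end{equation}

We apply the construction of Section~\ref{sec:graded} to $\A=\C[G_q]$, the action $\Ad\psi$ of $H=\hat T_\tau$, and the restriction map $\theta\colon P\to\hat T_\tau$. This map factors through $\Gamma$, and we abbreviate $u_{\theta(a)}$ to $u_a$. The crossed product $\C[G_q]\rtimes\hat T_\tau$ is a Hopf $*$-algebra in which the $u_\chi$ are group-like. For $U\in\Rep(G_q)$ put $U^\tau=(\iota\otimes j)(U)$. If $U$ has degree $a$, then
$$
U^\tau=(1\otimes u_a)U,
$$
which is a unitary corepresentation. The $*$-subalgebra $j(\C[G_q])$ is spanned by the coefficients of these corepresentations. It is therefore a Hopf $*$-subalgebra, and $j$ is an isomorphism of coalgebras onto it.

\begin{defn}
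The compact quantum group $G_q^\tau$ is given by $\C[G_q^\tau]=j(\C[G_q])\cong\C[G_q]^\theta$.
\end{defn}

Since $j$ is a coalgebra isomorphism, the functor $U\mapsto U^\tau$, identical on morphisms, is an equivalence of C$^*$-categories $\Rep(G_q)\to\Rep(G_q^\tau)$. In particular, we may still regard representations of $G_q^\tau$ as $\Uq$-modules. Only the tensor product changes.

\begin{prop}
Let $U$ and $V$ have degrees $a$ and $b$, and put $f_{U,V}=U(t_b)\otimes1\in B(H_U\otimes H_V)$. Then
\begin{equation}\label{eq:tensor}
U^\tau\odot V^\tau=(f_{U,V}\otimes1)\,(U\odot V)^\tau\,(f_{U,V}^*\otimes1).
\end{equation}
Consequently $E_i$ acts on $U^\tau\odot V^\tau$ as
\begin{equation}\label{eq:coproduct}
E_i\otimes\tau_i+K_i\otimes E_i,
\end{equation}
while the Cartan part of $\Uq$ acts through $\Dhat_q$.
\end{prop}

\begin{proof}
Moving $u_b$ to the left, we get
$$
u_aU_{13}\,u_bV_{23}=u_{a+b}\,(\iota\otimes\Ad t_b^{-1})(U)_{13}\,V_{23}
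=U(t_b)_1\,u_{a+b}U_{13}V_{23}\,U(t_b)_1^*,
$$
which is \eqref{eq:tensor}. Hence $X\in\Uq$ acts as $f_{U,V}\Dhat_q(X)f_{U,V}^*$. Conjugation by $U(t_b)$ fixes the Cartan part and multiplies $E_i$ by $\pairing{t_b}{\alpha_i}=\pairing{\tau_i}{b}$, and this is the scalar by which $\tau_i$ acts on $H_V$.
\end{proof}

In \cite[Section~2.1]{NY}, the quantum group $G_q^\tau$ is defined by the admissible $*$-representations of $\Uq$ with precisely this tensor product; the central generators $C_i$ used there act as $\tau_i$. So both definitions produce the same coalgebra of matrix coefficients. They give the same product, which is determined by the tensor product, and the same involution, which is determined by unitarity of the matrices $U^\tau$. Thus our $G_q^\tau$ is the quantum group of~\cite{NY}.

\subsection{The associator}

By \eqref{eq:t} we can define a function on $\Gamma^3$ by
$$
\Phi^\tau(a,b,c)=\pairing{t_bt_ct_{b+c}^{-1}}{a}.
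$$
Its lift to $P$ is $(\partial f)^{-1}$, where $f(\lambda,\mu)=\pairing{t_{\mu+Q}}{\lambda}$, so it is a $3$-cocycle. The cochain $f$ satisfies
\begin{equation}\label{eq:f}
f(\lambda,\mu+\alpha_i)=f(\lambda,\mu),\qquad f(\lambda+\alpha_i,\mu)=\pairing{\tau_i}{\mu}f(\lambda,\mu)\qquad(1\le i\le r).
\end{equation}
The ratio of two solutions of \eqref{eq:f} descends to $\Gamma^2$. Hence, for any $\T$-valued solution $F$, the cocycle $(\partial F)^{-1}$ descends to $\Gamma^3$ and is cohomologous there to $\Phi^\tau$. This is how the class of $\Phi^\tau$ is introduced in~\cite{NY}.

\begin{thm}\label{thm:category}
The categories $\Rep(G_q)^{\Phi^\tau}$ and $\Rep(G_q^\tau)$ are unitarily monoidally equivalent.
\end{thm}

\begin{proof}
By \eqref{eq:tensor}, the operators $f_{U,V}^*$ extend to natural unitary isomorphisms $U^\tau\odot V^\tau\to(U\odot V)^\tau$, which are trivial when $U$ or $V$ is the unit object. For $U,V,W$ of degrees $a,b,c$ we have
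\begin{align*}
(f_{U,V}\otimes1)f_{U\odot V,W}&=U(t_bt_c)\otimes V(t_c)\otimes1,\\
(1\otimes f_{V,W})f_{U,V\odot W}&=U(t_{b+c})\otimes V(t_c)\otimes1.
\end{align*}
The first operator is $\Phi^\tau(a,b,c)$ times the second. This is the condition for the equivalence $U\mapsto U^\tau$, equipped with the $f_{U,V}^*$, to be a tensor functor on $\Rep(G_q)^{\Phi^\tau}$.
\end{proof}

\begin{thm}\label{thm:range}
For a $3$-cocycle $\Phi$ on $\Gamma$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Phi$ is cohomologous to $\Phi^\tau$ for some $\tau\in Z(G)^r$;
\item[(ii)] the lift of $\Phi$ to $P$ is a coboundary.
\end{enumerate}
In this case $\Rep(G_q)^\Phi$ is unitarily monoidally equivalent to $\Rep(G_q^\tau)$. The conditions hold for every $\Phi$ if $\Gamma$ has a generating set with at most two elements, and in particular if $G$ is simple.
\end{thm}

\begin{proof}
We have seen that (i) implies (ii). Conversely, suppose that $\Phi$ lifts to $(\partial F)^{-1}$. As $\Phi$ is normalized, $\partial F=1$ whenever one of the arguments lies in $Q$. Multiplying $F$ by a $2$-cocycle does not change $\partial F$, so we may assume that $F$ satisfies the conclusion of Proposition~\ref{prop:normal} below. Then $F(\alpha_i,\cdot)$ is a character of $\Gamma$, that is, an element $\tau_i\in Z(G)$, and $F$ solves \eqref{eq:f} for this $\tau$. This gives (i), and the equivalence of categories follows from Theorem~\ref{thm:category}.

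If there is a surjection $\Z^2\to\Gamma$, then the quotient map $P\to\Gamma$ factors through it, because $P$ is free. Since $\Z^2$ has a two-dimensional classifying space, $H^3(\Z^2;\T)=0$, and (ii) follows. For simple $G$ the group $\Gamma$ is cyclic or isomorphic to $(\Z/2\Z)^2$.
\end{proof}

\bigskip

\section{Function algebras}

\subsection{Crossed products}

We now let the auxiliary group $H$ vary. All crossed products of C$^*$-algebras are full, and we identify the spaces $\C[G_q^\tau]$ and $\C[G_q]$ by means of the map $j$ from Section~\ref{sec:construction}.

\begin{lem}\label{lem:untwist}
Let $H$ be a locally compact abelian group, $p\colon H\to T/Z(G)$ a continuous homomorphism, and $\theta\colon P\to H$ a homomorphism such that $p(\theta(\lambda))=\psi(\lambda|_{T_\tau})$ for all $\lambda\in P$. Then there is an isomorphism
$$
C(G_q^\tau)\rtimes_{\Ad p}H\cong C(G_q)\rtimes_{\Ad p}H
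$$
which, on multipliers, fixes the unitaries $u_s$ and maps $x\in\C[G_q]_\lambda$ to $u_{\theta(\lambda)}x$.
\end{lem}

\begin{proof}
Write $\A=\C[G_q]$, $A=C(G_q)$ and $B=C(G_q^\tau)$. The assumption on $\theta$ and formulas \eqref{eq:twist} show that $\C[G_q^\tau]=\A^\theta$. The action $\Ad p$ extends to the enveloping C$^*$-algebras $A$ and $B$ of $\A$ and $\A^\theta$. The extensions are continuous, since $\A$ is a sum of finite dimensional continuous $H$-modules.

By the definition of $\A^\theta$, the map $x\mapsto u_{\theta(\lambda)}x$ is a unital $*$-homomorphism $\A^\theta\to M(A\rtimes H)$, so it extends to $B$. As $H$ is abelian, it forms a covariant pair with $s\mapsto u_s$. The integrated form of this pair is given by
$$
x\,u(\varphi)\mapsto u_{\theta(\lambda)}x\,u(\varphi),\qquad\text{where }x\in\A_\lambda,\ \ u(\varphi)=\int_H\varphi(s)u_s\,ds,\ \ \varphi\in C_c(H).
$$
The elements $x\,u(\varphi)$ span a dense subspace, so we get a homomorphism $B\rtimes H\to A\rtimes H$. Since $\A$ is the twist of $\A^\theta$ by $\lambda\mapsto\theta(\lambda)^{-1}$, the same argument gives a homomorphism $A\rtimes H\to B\rtimes H$ with $x\,u(\varphi)\mapsto u_{\theta(\lambda)}^*x\,u(\varphi)$. Both maps commute with multiplication by the $u_s$, so they are inverse to each other.
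\end{proof}

The group $T_\tau$ acts on $C(G_q)\rtimes_{\Ad\psi}\hat T_\tau$ by $\rho$ on $C(G_q)$ and by the dual action $u_\chi\mapsto\overline{\chi(t)}u_\chi$ on the canonical unitaries.

\begin{thm}\label{thm:fixed}
The inclusion $\C[G_q^\tau]\subset\C[G_q]\rtimes\hat T_\tau$ extends to an isomorphism
$$
C(G_q^\tau)\cong(C(G_q)\rtimes_{\Ad\psi}\hat T_\tau)^{T_\tau}.
$$
\end{thm}

\begin{proof}
In Lemma~\ref{lem:untwist} take $H=\hat T_\tau$, $p=\psi$ and $\theta(\lambda)=\lambda|_{T_\tau}$. Since $C(G_q^\tau)\subset C(G_q^\tau)\rtimes H$, the lemma identifies $C(G_q^\tau)$ with the closed span of the subspaces $u_{\theta(\lambda)}\C[G_q]_\lambda$. An element $t\in T_\tau$ acts on $u_\chi\C[G_q]_\lambda$ by the scalar $\overline{\chi(t)}\pairing{t}{\lambda}$. Hence averaging over $T_\tau$ is the identity on this subspace if $\chi=\theta(\lambda)$ and zero otherwise. So the closed span is the fixed point algebra.
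\end{proof}

\begin{cor}\label{cor:typeI}
The C$^*$-algebra $C(G_q^\tau)$ is of type~I, and $G_q^\tau$ is coamenable.
\end{cor}

\begin{proof}
The regular representation embeds $C(G_q)\rtimes\hat T_\tau$ into a matrix algebra over $C(G_q)$, and the type~I property passes to C$^*$-subalgebras.

Let $E\colon C(G_q)\rtimes\hat T_\tau\to C(G_q)$ be the canonical conditional expectation. The state $hE$ is faithful, since $E$ and $h$ are. As $h$ vanishes on $\C[G_q]_\lambda$ for $\lambda\ne0$, we have $hEj=h$ on $\C[G_q]$. Because $j$ is a unital coalgebra isomorphism, this says that $hE$ restricts to the Haar state of $G_q^\tau$.
\end{proof}

\subsection{K-theory}

We use the Connes--Thom isomorphism in the form proved by Fack and Skandalis~\cite{FS}: for every continuous action of $\R$ on a separable C$^*$-algebra $A$, the crossed product $A\rtimes\R$ is $\KK$-equivalent to $C_0(\R)\otimes A$. By iteration, $A\rtimes\R^r$ is $\KK$-equivalent to $C_0(\R^r)\otimes A$ for every continuous action of $\R^r$.

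\begin{thm}\label{thm:KK}
The C$^*$-algebras $C(G_q^\tau)$, $C(G_q)$ and $C(G)$ are $\KK$-equivalent.
\end{thm}

\begin{proof}
Let $p\colon\R^r\to T/Z(G)$ be the universal covering homomorphism. Since $P$ is free, the homomorphism $\lambda\mapsto\psi(\lambda|_{T_\tau})$ lifts to a homomorphism $\theta\colon P\to\R^r$. By Lemma~\ref{lem:untwist},
$$
C(G_q^\tau)\rtimes\R^r\cong C(G_q)\rtimes\R^r.
$$
Hence $C_0(\R^r)\otimes C(G_q^\tau)$ and $C_0(\R^r)\otimes C(G_q)$ are $\KK$-equivalent, and by Bott periodicity so are $C(G_q^\tau)$ and $C(G_q)$. The equivalence of $C(G_q)$ with $C(G)$ was recalled in Section~\ref{sec:Gq}.
\end{proof}

\begin{remk}
The finite group $\hat T_\tau$ admits no nontrivial homomorphism into $\R^r$. It is the use of the grading by $P$, rather than by $\Gamma$, that allows the same twisting to be implemented both by a finite group and by a vector group.
\end{remk}

\bigskip

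\appendix

\section{Cochains on lattices}

Here $P$ can be any free abelian group of finite rank $r$, and $Q$ any subgroup of finite index, with basis $\alpha_1,\dots,\alpha_r$. Cochains take values in $\T$.

\begin{lem}\label{lem:extend}
Every $2$-cocycle $\omega$ on $Q$ extends to a $2$-cocycle on $P$.
\end{lem}

\begin{proof}
In the central extension of $Q$ by $\T$ defined by $\omega$, choose lifts $v_i$ of the $\alpha_i$. Then $v_iv_j=z_{ij}v_jv_i$ with $z_{ij}\in\T$. The section $\sum_im_i\alpha_i\mapsto v_1^{m_1}\cdots v_r^{m_r}$ has the cocycle $(m,n)\mapsto\prod_{i>j}z_{ij}^{m_in_j}$. Hence $\omega=\exp(\sqrt{-1}\,B)\,\partial k$ for a real bilinear form $B$ on $Q\otimes\R=P\otimes\R$ and a function $k\colon Q\to\T$. Extend $k$ to $P$ arbitrarily. The same formula then defines a cocycle on $P$.
\end{proof}

\begin{prop}\label{prop:normal}
Let $F$ be a $2$-cochain on $P$ such that
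\begin{equation}\label{eq:cocycle}
F(\lambda,\mu)F(\lambda+\mu,\nu)=F(\mu,\nu)F(\lambda,\mu+\nu)
\end{equation}
whenever one of $\lambda,\mu,\nu$ lies in $Q$. After multiplying $F$ by a $2$-cocycle on $P$, we have, for all $\lambda,\mu\in P$ and $\alpha\in Q$,
\begin{align}
F(\lambda,\mu+\alpha)&=F(\lambda,\mu),\label{eq:one}\\
F(\lambda+\alpha,\mu)&=F(\alpha,\mu)F(\lambda,\mu),\label{eq:two}\\
F(\alpha,\lambda+\mu)&=F(\alpha,\lambda)F(\alpha,\mu).\label{eq:three}
\end{align}
In particular, $F(\alpha,\cdot)$ is a character of $P/Q$.
\end{prop}

\begin{proof}
Multiplication by a cocycle preserves the hypothesis. The restriction of $F$ to $Q\times Q$ is a cocycle, so by Lemma~\ref{lem:extend} we may assume that $F=1$ on $Q\times Q$.

Choose a set $S\ni0$ of representatives of $P/Q$, and define $k\colon P\to\T$ by $k(\kappa+\beta)=F(\kappa,\beta)$ for $\kappa\in S$ and $\beta\in Q$. Then $k=1$ on $Q$. For $\mu=\kappa+\beta$ and $\alpha\in Q$, identity \eqref{eq:cocycle} for the triple $(\kappa,\beta,\alpha)$ reads
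$$
k(\mu)F(\mu,\alpha)=k(\mu+\alpha).
$$
So, after multiplying $F$ by the coboundary $(\lambda,\mu)\mapsto k(\lambda)k(\mu)k(\lambda+\mu)^{-1}$, we have $F=1$ on $P\times Q$.

Now put $\alpha$ in each of the three positions in \eqref{eq:cocycle}. The triple $(\lambda,\mu,\alpha)$ gives \eqref{eq:one}. The triple $(\lambda,\alpha,\mu)$, combined with \eqref{eq:one}, gives \eqref{eq:two}. The triple $(\alpha,\lambda,\mu)$, combined with \eqref{eq:two}, gives~\eqref{eq:three}.
\end{proof}

\bigskip

\begin{thebibliography}{BNY16}

\bibitem[AG17]{AG}
I.~Angiono and C.~Galindo, \emph{Pointed finite tensor categories over abelian groups}, Internat. J. Math. \textbf{28} (2017), arXiv:1707.05230.

\bibitem[Ban99]{Ban}
T.~Banica, \emph{Representations of compact quantum groups and subfactors}, J. Reine Angew. Math. \textbf{509} (1999), 167--198.

\bibitem[BNY16]{BNY}
J.~Bichon, S.~Neshveyev and M.~Yamashita, \emph{Graded twisting of categories and quantum groups by group actions}, Ann. Inst. Fourier (Grenoble) \textbf{66} (2016), 2299--2338, arXiv:1506.09194.

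\bibitem[Den26]{Deng}
B.~Deng, \emph{The cost of killing a degree-three cohomology class of a finite abelian group}, preprint (2026), arXiv:2612.02552.

\bibitem[FS81]{FS}
T.~Fack and G.~Skandalis, \emph{Connes' analogue of the Thom isomorphism for the Kasparov groups}, Invent. Math. \textbf{64} (1981), 7--14.

\bibitem[HS53]{HS}
G.~Hochschild and J.-P.~Serre, \emph{Cohomology of group extensions}, Trans. Amer. Math. Soc. \textbf{74} (1953), 110--134.

\bibitem[Kas09]{Kas}
P.~Kasprzak, \emph{Rieffel deformation via crossed products}, J. Funct. Anal. \textbf{257} (2009), 1288--1332, arXiv:math/0606333.

\bibitem[KW93]{KW}
D.~Kazhdan and H.~Wenzl, \emph{Reconstructing monoidal categories}, I.~M.~Gelfand Seminar, Adv. Soviet Math., vol.~16, Part~2, Amer. Math. Soc., Providence, RI, 1993, pp.~111--136.

\bibitem[NT12]{NT}
S.~Neshveyev and L.~Tuset, \emph{Quantized algebras of functions on homogeneous spaces with Poisson stabilizers}, Comm. Math. Phys. \textbf{312} (2012), 223--250, arXiv:1103.4346.

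\bibitem[NT13]{NTbook}
S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es, vol.~20, Soci\'et\'e Math\'ematique de France, Paris, 2013.

\bibitem[NY15]{NY}
S.~Neshveyev and M.~Yamashita, \emph{Twisting the $q$-deformations of compact semisimple Lie groups}, J. Math. Soc. Japan \textbf{67} (2015), 637--662, arXiv:1305.6949.

\bibitem[Rie93]{Rie}
M.~A.~Rieffel, \emph{$K$-groups of C$^*$-algebras deformed by actions of $\R^d$}, J. Funct. Anal. \textbf{116} (1993), 199--214.

\bibitem[Soi91]{Soi}
Ya.~S.~Soibelman, \emph{Algebra of functions on a compact quantum group and its representations}, Leningrad Math. J. \textbf{2} (1991), 161--178.

\bibitem[Zha96]{Zh}
J.~J.~Zhang, \emph{Twisted graded algebras and equivalences of graded categories}, Proc. London Math. Soc. (3) \textbf{72} (1996), 281--311.

\end{thebibliography}

\end{document}
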